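# Truncated mapping algebras and the pages of the Adams spectral sequence: a proof by the Yoneda lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blanc and Ghosh proved that the $E_{r+2}$-page of the $\mathbf E$-based Adams spectral sequence for $F(Z,Y)$ is determined by the $r$-truncated mapping algebra of $Y$, provided that $\mathbf E=HR$, $Z$ is finite and $Y$ is $\mathbf E$-good. We give a short proof from the Yoneda lemma, the unit law of $\mathbf E$, and one induction on pages. It needs none of the three hypotheses, so it also gives the extension to all ring spectra that they expected.

## 1. Statement and context

We work in the $\infty$-categories $\mathrm{Sp}$ of spectra and $\mathcal S$ of spaces. We write $F$ for the function spectrum, $\mathrm{Nat}$ for the space of natural transformations, and $P^r$ for the $r$-th Postnikov section of a space. We write $\tau_{[a,b]}$ for the truncation of a spectrum to degrees $a,\dots,b$.

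Let $\mathbf E$ be an associative ring spectrum, for example a symmetric ring spectrum. Let $T=\mathbf E\wedge-$ be the associated monad, with unit $\eta$ and multiplication $\mu$. The *$\mathbf E$-based Adams spectral sequence* $E_k^{s,t}(Z,Y)$ is the homotopy spectral sequence of the cosimplicial spectrum $F(Z,T^{\bullet+1}Y)$.

Fix an essentially small full subcategory $\Theta\subset\mathrm{Sp}$, closed under equivalences. The *mapping algebra* of $Y$ is the functor
$$\mathfrak MY=\mathrm{map}(Y,-)\colon\Theta\to\mathcal S,$$
and its *$r$-truncation* is $P^r\mathfrak MY$. Call $Y$ *admissible* if $T^nY\in\Theta$ for all $n\ge1$.

In the case considered by Blanc and Ghosh [BG], $\Theta$ consists of the $\mathbf E$-modules below a cardinality bound, with all maps of spectra between them. Admissibility is then only a size condition, and their standing assumption implies it (see §5).

**Theorem.** *Let $\mathbf E$ be any associative ring spectrum, $Z$ any spectrum, and $r\ge0$. For admissible $Y$, the truncated mapping algebra $P^r\mathfrak MY$ determines the pages $E_k(Z,Y)$ for $1\le k\le r+2$ and the differentials $d_k$ for $k\le r+1$.*

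*More precisely, let $Y$ and $Y'$ be admissible. Every natural transformation $\phi\colon P^r\mathfrak MY'\to P^r\mathfrak MY$ induces homomorphisms*
$$E_k^{s,t}(Z,Y)\longrightarrow E_k^{s,t}(Z,Y')\qquad(1\le k\le r+2)$$
*that commute with $d_k$ for $k\le r+1$. They depend only on the homotopy class of $\phi$, and they respect identities and composition. In particular, they are isomorphisms if $\phi$ is an equivalence.*

### Previous results

The case $r=0$ goes back to Adams's description of the $E_2$-page by the Steenrod algebra. For $H\mathbb F_p$, Baues and Jibladze [BJ] described the $E_3$-page by secondary derived functors, and Baues and Blanc [BB2] treated the higher pages.

The main theorem of [BG], Theorem C there, is the assertion about $E_{r+2}$ when $\mathbf E=HR$ for a commutative ring $R$, $Z$ is finite and $Y$ is $\mathbf E$-good. Its proof constructs a resolution from the mapping algebra, using a dual Stover construction, a coalgebra structure on "arrow sets" and a smallness argument. It then compares resolutions by means of resolution model categories and a realization theorem of Baues, Blanc and Chorny [BBC]. That last step forces $\mathbf E=HR$. The authors remark that the result "presumably holds for any ring spectrum".

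A second route uses synthetic spectra. For $H\mathbb F_p$, Chua [C, Theorem 1.1] constructs a functor from $C\tau^n$-modules to modules over the $n$-ary Steenrod algebra. He proves it fully faithful on the objects that come from spectra of finite type, which gives a version of the theorem in that case. Patchkoria and Pstrągowski [PP] develop the $C\tau^n$ formalism for general Adams spectral sequences. These methods prove much more, but they first build a deformation of the category of spectra.

Two further results are close to the steps of our proof.

* Dror Farjoun and Ivanov [FI] use a cofinality theorem to express $\mathrm{Tot}\,T^{\bullet+1}$ as a right Kan extension from the objects that admit a $T$-algebra structure. Lemma 1 is a levelwise counterpart. Its proof is the classical extra-codegeneracy trick.
* The principle that $d_k$ sees only $k$ consecutive homotopy groups appears in Baues and Blanc [BB1]; see also [BG, Theorem B] and [BM, Proposition 8.1]. Lemma 3 proves the form we need.

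### What is new

The new point is a formula. If $T\Theta\subset\Theta$ and $Y$ is admissible, then for every spectrum $K$
$$P^r\mathrm{map}(K,T^{\bullet+1}Y)\;\simeq\;\mathrm{Nat}_\Theta\big(P^r\mathfrak MY,\;P^r\mathrm{map}(K,T^{\bullet+1}-)\big).\tag{1}$$
Thus the truncated mapping algebra determines the truncation of the standard resolution itself, level by level. There is no further resolution to construct, realize or compare. The proof uses no acyclicity, cofinality or convergence argument, and no deformation category. As a by-product it removes the hypotheses on $\mathbf E$, $Y$ and $Z$ in [BG, Theorem C].

## 2. The standard facts used

The proof of the Theorem uses only Postnikov truncations and the following three facts.

**(F1) The Yoneda lemma** [L, 5.1.3.1 and 5.1.5.2]. For $H\colon\mathcal C\to\mathcal S$ and $Y\in\mathcal C$, there is an equivalence $H(Y)\simeq\mathrm{Nat}_{\mathcal C}(\mathrm{map}(Y,-),H)$, natural in $H$. The Yoneda embedding $\mathcal C\to\mathrm{Fun}(\mathcal C^{\mathrm{op}},\mathcal S)$ is fully faithful.

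**(F2) The homotopy $(r+1)$-category** [L, §2.3.4], [SY]. Applying $P^r$ to all mapping spaces of $\mathrm{Sp}$ gives an $\infty$-category $\mathrm{Sp}_r$ with the same objects, and a functor $q\colon\mathrm{Sp}\to\mathrm{Sp}_r$. If $\mathcal A$ has $r$-truncated mapping spaces, then composition with $q$ is an equivalence
$$\mathrm{Fun}(\mathrm{Sp}_r,\mathcal A)\simeq\mathrm{Fun}(\mathrm{Sp},\mathcal A).$$
For $r=\infty$ we take $P^r$ and $q$ to be the identity.

**(F3) The spectral sequence of a cosimplicial spectrum** [BK, X.6], [B, §2]. The Tot tower of a cosimplicial spectrum $A$ gives a spectral sequence, natural in $A$, with
$$E_1^{s,t}=N^s\pi_tA,\qquad d_k\colon E_k^{s,t}\to E_k^{s+k,\,t+k-1}\qquad(s,t\in\mathbb Z).$$
Here $N^s$ denotes normalized cochains, and $N^s=0$ for $s<0$.

## 3. The mapping algebra determines the resolution

Replace $\Theta$ by its full subcategory of admissible objects. This only discards part of each mapping algebra, and it does not change which spectra are admissible. So we may assume that $T\Theta\subset\Theta$.

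**Lemma 1.** *Let $Y$ be admissible, let $G\colon\mathrm{Sp}\to\mathcal S$ be any functor, and put $H=GT$. Then the map*
$$H(Y)\longrightarrow\mathrm{Nat}_\Theta(\mathfrak MY,H),\qquad x\longmapsto\big(f\mapsto H(f)(x)\big),\tag{2}$$
*is an equivalence.*

*Proof.* Let $\Theta^+\subset\mathrm{Sp}$ be the full subcategory spanned by $\Theta$ and $Y$, and put $X=\mathrm{map}(Y,-)$. By (F1), the map (2) is the restriction map
$$\mathrm{res}\colon\mathrm{Nat}_{\Theta^+}(X,H)\to\mathrm{Nat}_{\Theta}(X,H).$$

Put $\rho=G\mu\colon HT\to H$. The unit law $\mu\circ T\eta\simeq\mathrm{id}$ gives $\rho\circ H\eta\simeq\mathrm{id}_H$. Since $T$ carries $\Theta^+$ into $\Theta$, we can define a map in the direction opposite to $\mathrm{res}$ by
$$\mathrm{ext}(\psi)=\Big(X\xrightarrow{X\eta}XT\xrightarrow{\psi T}HT\xrightarrow{\ \rho\ }H\Big).$$

Both $\mathrm{ext}\circ\mathrm{res}$ and $\mathrm{res}\circ\mathrm{ext}$ are given by this same formula, as self-maps of $\mathrm{Nat}_{\mathcal D}(X,H)$ for $\mathcal D=\Theta^+$ and $\mathcal D=\Theta$ respectively. In either case $\mathcal D$ is full and closed under $T$. So $\eta$ induces a natural transformation from the identity of $\mathrm{Fun}(\mathcal D,\mathcal S)$ to precomposition with $T$. Its naturality gives a homotopy $\psi T\circ X\eta\simeq H\eta\circ\psi$, as maps of the variable $\psi$. Hence both composites are homotopic to $\psi\mapsto\rho\circ H\eta\circ\psi$, and so to the identity. ∎

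**Proposition 2.** *Let $0\le r\le\infty$. Consider the full subcategory of $\mathrm{Fun}(\Theta,\mathcal S)$ spanned by the $P^r\mathfrak MY$ with $Y$ admissible. There is a contravariant functor from this category to $\mathrm{Fun}(\Delta,\mathrm{Sp}_r)$ that sends $P^r\mathfrak MY$ to $qT^{\bullet+1}Y$, up to equivalence.*

*Proof.* For $K\in\mathrm{Sp}_r$ and $[n]\in\Delta$, put
$$H_{K,n}=\mathrm{map}_{\mathrm{Sp}_r}(K,qT^{n+1}-)\colon\mathrm{Sp}\to\mathcal S .$$
This depends functorially on $(K,[n])\in\mathrm{Sp}_r^{\mathrm{op}}\times\Delta$. The map (2) is defined for all functors $H$ and is natural in $H$. We therefore have maps
$$H_{K,n}(Y)\longrightarrow\mathrm{Nat}_\Theta(\mathfrak MY,H_{K,n})\longleftarrow\mathrm{Nat}_\Theta(P^r\mathfrak MY,H_{K,n}),$$
natural in $(K,[n])$. The first is an equivalence by Lemma 1, since each $H_{K,n}$ has the form $GT$. The second is an equivalence by the universal property of $P^r$, since $H_{K,n}$ has $r$-truncated values. This proves (1).

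As $K$ and $[n]$ vary, the right-hand term is a cosimplicial presheaf on $\mathrm{Sp}_r$, and it is a contravariant functor of $P^r\mathfrak MY$. The left-hand term is the image of $qT^{\bullet+1}Y$ under the Yoneda embedding. That embedding is fully faithful, hence also fully faithful on cosimplicial objects, and the proposition follows. ∎

The retractions $\rho$ need not commute with the coface maps. They serve only to check, one pair $(K,[n])$ at a time, that a natural map is an equivalence.

## 4. The resolution determines the pages

Let $A$ be a cosimplicial spectrum. Let $B_k\subset C_k\subset E_1$ be the usual boundaries and cycles of its spectral sequence, so that $B_1=0$, $C_1=E_1$ and $E_k=C_k/B_k$. Put $Q_k=E_1/B_k$, and let $\partial_k$ be the composite
$$C_k\twoheadrightarrow E_k\xrightarrow{d_k}E_k\hookrightarrow Q_k.$$
Its kernel is $C_{k+1}$ and its image is $B_{k+1}/B_k$. So there are natural exact sequences
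$$S_k^{s,t}(A):\qquad 0\to C_{k+1}^{s,t}\to C_k^{s,t}\xrightarrow{\ \partial_k\ }Q_k^{s+k,\,t+k-1}\to Q_{k+1}^{s+k,\,t+k-1}\to0 .$$

**Lemma 3.** *Suppose a map $A\to A'$ of cosimplicial spectra is a levelwise isomorphism on $\pi_j$ for $t\le j\le t+k-1$. Then it induces an isomorphism $S_k^{s,t}(A)\cong S_k^{s,t}(A')$ for every $s$.*

*Proof.* By exactness it suffices to treat the two middle terms. For $k=1$ they are $N^s\pi_tA$ and $N^{s+1}\pi_tA$. For $k>1$ they are the first term of $S_{k-1}^{s,t}$ and the last term of $S_{k-1}^{s+1,t+1}$, so induction on $k$ applies. ∎

Apply the lemma to the two maps $A\leftarrow\tau_{\ge t}A\to\tau_{[t,t+r]}A$, where the truncations are taken levelwise. This gives
$$S_k^{s,t}(A)\cong S_k^{s,t}(\tau_{[t,t+r]}A)\qquad(k\le r+1).\tag{3}$$
These isomorphisms are induced by the identification of the two $E_1$-pages in rows $t,\dots,t+r$.

*Proof of the Theorem.* Put $A=F(Z,T^{\bullet+1}Y)$ and $A'=F(Z,T^{\bullet+1}Y')$. By Proposition 2, $\phi$ induces a map
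$$g\colon qT^{\bullet+1}Y\to qT^{\bullet+1}Y'$$
of cosimplicial objects of $\mathrm{Sp}_r$.

The spectra with homotopy in degrees $t,\dots,t+r$ form an $\infty$-category with $r$-truncated mapping spaces, since $[\Sigma^iK,K']=0$ for two such spectra and $i>r$. By (F2), the functors $\tau_{[t,t+r]}F(Z,-)$ and $\pi_jF(Z,-)$ factor through $q$. So do the natural isomorphisms
$$\pi_j\tau_{[t,t+r]}F(Z,-)\cong\pi_jF(Z,-)\qquad(t\le j\le t+r).$$
Thus $g$ induces a map of cosimplicial groups $\pi_*A\to\pi_*A'$, and hence a map $g_*$ of $E_1$-pages. For each $t$ it also induces a map of cosimplicial spectra
$$\tau_{[t,t+r]}A\to\tau_{[t,t+r]}A',$$
whose effect on rows $t,\dots,t+r$ of the $E_1$-page is $g_*$.

By (3), $g_*$ therefore induces a map $S_k^{s,t}(A)\to S_k^{s,t}(A')$ for all $s,t$ and all $k\le r+1$. That is, $g_*$ preserves $C_k$ and $B_k$ for $k\le r+2$, and it commutes with $\partial_k$ for $k\le r+1$. This gives the required maps of pages. Since $\phi\mapsto g_*$ is a composite of functors, it respects homotopies, identities and composition. ∎

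The proof also says how to calculate the page. Formula (1) recovers $qT^{\bullet+1}Y$ from $P^r\mathfrak MY$. This gives the cosimplicial spectra $\tau_{[t,t+r]}A$, with their common homotopy groups identified. By (3),
$$E_{r+2}^{s,t}(Z,Y)=C_{r+2}^{s,t}\big(\tau_{[t,t+r]}A\big)\,\big/\,B_{r+2}^{s,t}\big(\tau_{[t-r,t]}A\big),$$
where numerator and denominator are both subgroups of $N^s\pi_tA$.

## 5. The theorems of Blanc and Ghosh

We check that the Theorem contains the main result of [BG], and that their two supporting theorems follow as well. Three points of translation are needed.

*The data.* In [BG], $\Theta_{\mathbf E}^\lambda$ is the full subcategory of spectra on the $\lambda$-small $\mathbf E$-modules. Representable functors are treated there as homotopy functors, so function spectra are understood in the derived sense. The truncated mapping algebra consists of the spaces $P^r\mathrm{map}(Y,M)$, with the action of the spaces $P^r\mathrm{map}(M,M')$. Passing to homotopy coherent nerves and forgetting base points turns it into our $P^r\mathfrak MY$, and turns weak equivalences into equivalences. So we use no more data than [BG].

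*The size condition.* Smallness is a bound on cardinality. The standing assumption $\lambda\ge\widehat{\lambda_Y}$ of [BG] is made so that the free module $\mathbf E\wedge Y$, and all the terms of the resolution used there, satisfy this bound. Apart from the trivial cases $\mathbf E=*$ and $Y=*$, that free module has cardinality $\kappa=\max(\aleph_0,\|\mathbf E\|,\|Y\|)$. Smashing with $\mathbf E$ preserves the property of having cardinality at most $\kappa$. So do the cofibrant and fibrant replacements given by the small object argument. Hence every $T^nY$ with $n\ge1$ has a model in $\Theta^\lambda_{\mathbf E}$, and $Y$ is admissible.

*The spectral sequence.* Blanc and Ghosh define it from a different resolution of $Y$. As they note, it is the usual Adams spectral sequence from $E_2$ on. This is the standard independence of the resolution [B, §§6–7].

**Theorem C of [BG]** is now the special case of our Theorem in which $\mathbf E=HR$, $Z$ is finite and $Y$ is $\mathbf E$-good.

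**Theorem B of [BG]** says that $d_k$, and thus $E_{k+1}$, can be calculated from the $(k-1)$-truncated mapping spaces from $Z$ to their resolution $W^\bullet$. As in their proof, this involves all suspensions of $Z$ and the additive structure of these spaces. The statement is (3) with $r=k-1$ and $A=F(Z,W^\bullet)$. Indeed, $\Sigma^{-t}\tau_{[t,t+k-1]}A$ is the cosimplicial connective spectrum corresponding to the cosimplicial infinite loop space $P^{k-1}\mathrm{map}(\Sigma^tZ,W^\bullet)$. The argument applies to every cosimplicial spectrum $W^\bullet$.

**Theorem A of [BG]** says that, for $\mathbf E$-good $Y$, one can associate to $\mathfrak MY$ a cosimplicial spectrum whose totalization is $\mathbf E$-equivalent to $Y$. Proposition 2 with $r=\infty$ associates to $\mathfrak MY$ the cosimplicial spectrum $T^{\bullet+1}Y$. Its totalization is Bousfield's $\mathbf E$-completion of $Y$ [B, §§6–7]. By definition, $Y$ is $\mathbf E$-good when the map to this completion is an $\mathbf E$-equivalence.
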